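\documentclass[preprint,amsmath,amssymb,floatfix,aps,prd,a4paper]{revtex4}
\usepackage{bm}
\newcommand{\Ssq}{\langle\mathcal S^2\rangle}

\begin{document}

\title{Diffractive $Z$ boson pair production in the large extra dimensions scenario: exact spin-2 gluon loop, leading exclusive cross section and upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we calculate the diffractive production of a $Z$ boson pair by Kaluza-Klein exchange in the Durham model, keeping the helicities of the fusing gluons. We integrate the $|J_z|=2$ gluon loop in closed form at arbitrary momentum transfers. For isotropic gluon densities, screening gluons harder than both momentum transfers contribute exactly zero, whatever the central system. The exclusive cross section at leading power is a one-loop effect, dominated by the trace anomaly. It is $0.1$--$0.5\%$ of the value obtained with the spin-averaged subprocess. For central inclusive production we bound the fraction of gluon fusion events with two rapidity gaps, independently of the parton densities and of the Kaluza-Klein spectrum. With the CMS limit on virtual graviton exchange and a gap survival probability of $10\%$, the model allows fewer than $0.8$ central inclusive events in $3~{\rm ab}^{-1}$ at $14$ TeV.
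\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Testing whether gravity becomes strong near the TeV scale remains part of the LHC programme. In the Large Extra Dimensions (LED) scenario \cite{add} only gravity probes $n$ additional compact dimensions, and its Kaluza-Klein (KK) modes couple to the energy-momentum tensor of the Standard Model (SM). For a flat torus, their exchange in the $s$ channel at invariant mass $M$ gives \cite{grw,hlz}
\begin{equation}
\mathcal M=D(M^2)\left[T_{\mu\nu}T'^{\mu\nu}-\frac{\Theta\,\Theta'}{n+2}\right].
\label{exchange}
\end{equation}
Here $T_{\mu\nu}$ and $T'_{\mu\nu}$ are the matrix elements for the initial and final states, $\Theta$ and $\Theta'$ are their traces, and $D$ is the sum of the KK propagators. Both tensor and scalar modes are included. Searches are commonly interpreted with a constant $|D|=4\pi/\Lambda_T^4$. The CMS diphoton data require $\Lambda_T>9.3$ TeV at $95\%$ confidence level \cite{cmsgg}, and dijet angular distributions provide further constraints \cite{cmsjj}.

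The contribution of Eq.~(\ref{exchange}) to $pp\to ZZX$ was calculated in Refs.~\cite{kober,gao,agarwal}. Gon\c{c}alves, Sauter and Thiel \cite{gst} extended these studies to events with two rapidity gaps ($\otimes$), using the Durham model \cite{kmr,review}. They considered the central exclusive process (CEP), $h_1h_2\to h_1\otimes ZZ\otimes h_2$, and the central inclusive process (CIP), $h_1h_2\to X\otimes ZZ\otimes Y$. For $n=2$ and a fundamental scale of $3.5$ TeV they found 19 CIP events in $100~{\rm fb}^{-1}$ of $pp$ collisions, and concluded that a measurement is feasible. In both channels the Durham luminosity was multiplied by the spin- and color-averaged cross section $\hat\sigma_{gg}$ for $gg\to ZZ$.

The spin of the graviton requires a finer treatment. At tree level it couples only to gluon pairs with $J_z=\pm2$ along the beam, whereas forward CEP selects $J_z=0$ \cite{kmr}. For this reason Ref.~\cite{basu} noted that exclusive graviton production is absent at leading order. The cross section that remains has not, to our knowledge, been calculated. For a general central system, the $|J_z|=2$ amplitude is known to vanish at zero proton transverse momentum $p_\perp$ (see, e.g., \cite{lonnblad}). Away from that point it is integrated numerically, and its relative weight is estimated as $\langle p_\perp^2\rangle^2/\langle Q^2\rangle^2\sim1\%$, with $Q$ the momentum of the screening gluon \cite{chic,review}. The CIP luminosity of Ref.~\cite{kmr} retains only the region where $Q$ is below both momentum transfers.

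In this paper we go beyond these results in three ways. First, we integrate the $|J_z|=2$ loop exactly. This extends the selection rule from $p_\perp=0$ to the whole region $p_\perp<Q$, and identifies what breaks it. Second, we obtain the exclusive cross section at leading power in $p_\perp/Q$. It comes from the one-loop graviton-gluon vertex, which was studied in Ref.~\cite{acd}; its trace part plays the same role as in exclusive radion production \cite{kpr,radion}. Third, we derive upper bounds on CIP, which show that the measurement proposed in Ref.~\cite{gst} is out of reach for the allowed values of $\Lambda_T$, even at the High-Luminosity LHC.

Section~\ref{sec:form} contains the derivation of the luminosities and of the subprocess cross sections. In Section~\ref{sec:res} we apply them to $pp$, $pPb$ and $PbPb$ collisions. Our conclusions are collected in Section~\ref{sec:sum}.

\section{Helicity amplitudes for diffractive $Z$ boson pair production}\label{sec:form}

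Let $\bm p_1$ and $\bm p_2$ be the transverse momenta of the scattered protons (CEP) or partons (CIP), and let $t_i=\bm p_i^2$. The fusing gluons carry $\bm q_1=\bm Q-\bm p_1$ and $\bm q_2=-\bm Q-\bm p_2$. Up to corrections suppressed by the mass $M$ of the pair, the Durham amplitude is proportional to \cite{review}
\begin{equation}
\int\frac{d^2Q}{\pi}\,\frac{W\,q_1^iq_2^j\mathcal M_{ij}}{\bm Q^2\,\bm q_1^2\,\bm q_2^2}\,,
\end{equation}
where $\mathcal M_{ij}$ is the on-shell color-singlet amplitude and $W$ is the (real) product of the two unintegrated gluon densities. We represent transverse vectors by complex numbers, $Q=Q_x+iQ_y=\sqrt u\,e^{i\phi}$, and set $a=p_1$, $c=-p_2$. The helicity decomposition [Eq.~(20) of Ref.~\cite{review}] is then
\begin{equation}
q_1^iq_2^j\mathcal M_{ij}=-\tfrac12\,\bm q_1\!\cdot\bm q_2\,(\mathcal M_{++}+\mathcal M_{--})
+\tfrac12\,q_1q_2\,\mathcal M_{-+}+\tfrac12\,\bar q_1\bar q_2\,\mathcal M_{+-}\,.
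\end{equation}
We have omitted a term proportional to $\mathcal M_{++}-\mathcal M_{--}$, which is shown below to vanish. The loop integrals that occur are
\begin{equation}
A_0=-\int\frac{d^2Q}{\pi}\frac{W\,\bm q_1\!\cdot\bm q_2}{\bm Q^2\bm q_1^2\bm q_2^2}\,,\qquad
A_2=\int\frac{d^2Q}{\pi}\frac{W}{|Q|^2\,(Q-a)(Q-c)}
\label{loops}
\end{equation}
and the complex conjugate of $A_2$. Different values of $J_z$ do not interfere after integration over the azimuth of the $Z$ bosons. Therefore, for a pair of rapidity $y$,
\begin{equation}
\frac{d\sigma}{dy\,d\ln M^2}=\Ssq\,\frac{\pi^2}{64}\int\frac{d^2p_1}{\pi}\frac{d^2p_2}{\pi}\,F
\left[|A_0|^2\hat\sigma_0+\tfrac12|A_2|^2\hat\sigma_2\right].
\label{master}
\end{equation}
Here $\Ssq$ is the gap survival probability, $F=e^{-b(t_1+t_2)}$ with $b=4~{\rm GeV}^{-2}$ for protons, and $F=1$ for partons. The cross sections $\hat\sigma_0$ and $\hat\sigma_2$ refer to two gluons of the same color with helicities $(++)$ and $(+-)$. At tree level $\hat\sigma_2=16\,\hat\sigma_{gg}$, since half of the helicity states and one eighth of the color states contribute. The normalization of Eq.~(\ref{master}) is fixed by the forward limit, where the coefficient of $\hat\sigma_0$ is the luminosity of Ref.~\cite{kmr},
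\begin{equation}
\mathcal L^{\rm excl}=\Ssq\left(\frac{\pi A}{8b}\right)^2,\qquad A=\int\frac{du}{u^2}\,W(u)\,.
\label{lexcl}
\end{equation}

We now evaluate $A_2$ when $W$ does not depend on $\phi$, as in Refs.~\cite{kmr,gst}. The azimuthal average of $1/(Q-a)$ follows from the geometric series. It is $0$ for $|Q|>|a|$ and $-1/a$ for $|Q|<|a|$. Using
\[
\frac1{(Q-a)(Q-c)}=\frac1{a-c}\left[\frac1{Q-a}-\frac1{Q-c}\right]
\]
we obtain, without any expansion,
\begin{equation}
A_2=\frac1{a-c}\left[\frac{\Phi(t_2)}{c}-\frac{\Phi(t_1)}{a}\right],\qquad
\Phi(t)=\int_0^t\frac{du}{u}\,W(u)\,.
\label{exact}
\end{equation}
Thus {\it screening gluons with $\bm Q^2>\max(t_1,t_2)$ do not contribute to the $|J_z|=2$ amplitude}. No property of the central system has been used. In particular, the term $\bar a\bar c$ in the numerator $\bar q_1\bar q_2$, which suggests an amplitude of relative order $p_\perp^2/Q^2$, is cancelled by the angular dependence of the propagators.

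To average over the relative azimuth of $\bm p_1$ and $\bm p_2$, write $\Phi_i=\Phi(t_i)$ and use
\[
|\Phi_2a-\Phi_1c|^2=\Phi_1\Phi_2|a-c|^2+(\Phi_2-\Phi_1)(\Phi_2t_1-\Phi_1t_2)\,,\qquad
\langle|a-c|^{-2}\rangle=|t_1-t_2|^{-1}.
\]
With $t_<$ and $t_>$ the smaller and the larger of $t_1$ and $t_2$, the result is
\begin{equation}
\langle|A_2|^2\rangle=\frac{\Phi(t_<)^2}{t_<\,t_>}+\frac{[\Phi(t_>)-\Phi(t_<)]^2}{t_>\,(t_>-t_<)}\,.
\label{average}
\end{equation}

In the exclusive process $W=f_1f_2$, where $f_i(u)=f_g(x_i,x_i',u,\mu^2)$ is the skewed unintegrated gluon density, $x_{1,2}=Me^{\pm y}/\sqrt s$ and $\mu$ is the hard scale. The weight of the $|J_z|=2$ term is measured by
\begin{equation}
R=\frac{b^2}{A^2}\int dt_1\,dt_2\,e^{-b(t_1+t_2)}\langle|A_2|^2\rangle\,.
\end{equation}
The Cauchy-Schwarz inequality, applied to each numerator in Eq.~(\ref{average}), gives $\langle|A_2|^2\rangle\le t_>^{-1}\int_0^{t_>}du\,W^2/u^2$. The integral of $b\,e^{-bt_<}$ is at most one, and $1/t_>\le1/u$. Hence
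\begin{equation}
R\le\frac2{A^2}\int\frac{du}{u^3}\,W^2e^{-bu}\le\frac{2\,(1+bQ_0^2)\,e^{-bQ_0^2}}{(b\,Q_w^2)^2}\,.
\label{Rbound}
\end{equation}
In the last step $Q_0$ is the infrared cutoff of the loop, and $Q_w^2=|A|/\max_u|W/u^2|$ is the width of the integrand in Eq.~(\ref{lexcl}). The factor $(bQ_w^2)^{-2}$ is the analogue of the usual estimate. The exponential appears because one of the protons must absorb a momentum larger than $Q$.

A contribution from hard screening gluons requires anisotropic densities. Let $W=\sum_mW_m(u)e^{im\phi}$ vanish for $u\le t_>$. Expanding the propagators in Eq.~(\ref{loops}) we find
\begin{equation}
A_2=\sum_{k\ge0}\,\sum_{j=0}^k a^jc^{k-j}\int\frac{du}{u^{2+k/2}}\,W_{k+2}(u)\,,
\label{harm}
\end{equation}
so that only the harmonics $m\ge2$ matter. In practice they enter through the scale $Q_i^2$ at which $f_i$ is evaluated. Take $f_i$ smooth and vanishing in the infrared. For $Q_i^2=(1-\lambda)\bm Q^2+\lambda\bm q_i^2$ we have $Q_1^2=u-\lambda(Q\bar a+\bar Qa)+\lambda t_1$, and similarly for $Q_2^2$. Taylor expansion gives
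\begin{equation}
A_2=\frac{\lambda^2}{2}\int\frac{du}{u}\left[f_1''f_2\,\bar a^2+2f_1'f_2'\,\bar a\bar c+f_1f_2''\,\bar c^2\right]+O(p_\perp^3)\,.
\label{smooth}
\end{equation}
The usual power counting is recovered, but with a coefficient proportional to $\lambda^2$.

The choice $Q_i^2=\min(\bm Q^2,\bm q_i^2)$ of Refs.~\cite{chic,lonnblad} behaves differently. It gives $Q_1^2=u-2\sqrt u\,|a|\max(\cos\psi,0)+O(t_1)$, with $\psi$ the angle between $Q$ and $a$. The coefficient of $e^{2i\psi}$ in $\max(\cos\psi,0)$ is $1/(3\pi)$. At $y=0$, where $f_1=f_2=f$, we insert this in Eq.~(\ref{harm}) and use $\int du\,u^{-3/2}ff'=\frac34\int du\,u^{-5/2}f^2$ to get
\begin{equation}
A_2=-\frac1{2\pi}\left(\frac{\bar a^2}{|a|}+\frac{\bar c^2}{|c|}\right)\int\frac{du}{u^{5/2}}\,f^2+O(p_\perp^2)\,.
\label{minpres}
\end{equation}
This is of {\it first} order in $p_\perp/Q$. An amplitude that is smooth in $\bm p_i$ and carries two units of $J_z$ starts at second order, so the term (\ref{minpres}) is an artifact of the prescription. The same conclusion holds for any central system produced with $|J_z|=2$.

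We turn to the central inclusive process, with a gap $\Delta\eta$ on each side. Following Ref.~\cite{kmr}, Eq.~(\ref{master}) is applied to the scattering of two gluons, with
\begin{equation}
W=\frac{9\bar\alpha}{\pi^2}\prod_{i=1,2}\sqrt{\alpha_s(t_i)\,T(t_i)}\;\min\left[1,(u/t_i)^Y\right],\qquad
Y=\frac{3\bar\alpha}{2\pi}\Delta\eta\,.
\label{Wincl}
\end{equation}
We have separated the coupling $\bar\alpha$ of the screening gluon from those of the active gluons. The last factor vetoes radiation with transverse momentum between $Q$ and $k_i=\sqrt{t_i}$, and we set it to one when that interval is empty. The Sudakov factor is
\begin{equation}
T(t)=\exp\left[-\int_t^{\mu^2}\frac{dk^2}{k^2}\frac{\alpha_s(k^2)}{2\pi}\,\gamma(k)\right],\qquad
\gamma(k)=\int_0^{z_k}dz\,\left[zP_{gg}+n_fP_{qg}\right],
\label{sudakov}
\end{equation}
with $z_k=\mu/(\mu+k)$. Each parton is weighted by $N(x_i^{\min},t_i)$, where
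\begin{equation}
N(x,t)=\int_x^1dx'\left[g(x',t)+\frac{16}{81}\Sigma(x',t)\right],\qquad
x_i^{\min}=x_i\left(1+\frac{k_i\,e^{\Delta\eta}}{M}\right)
\end{equation}
and $\Sigma=\sum_q(q+\bar q)$.

Let $r=t_</t_>$. Apart from the factors in Eq.~(\ref{Wincl}) that do not depend on $u$, we have $\Phi(t_<)=r^Y/(2Y)$ and $\Phi(t_>)-\Phi(t_<)=(1-r^Y)/Y$. At leading order in the subprocess, Eqs.~(\ref{master}) and (\ref{average}) become
\begin{gather}
\frac{d\sigma^{\rm CIP}}{dy\,d\ln M^2}=\frac{\pi^2\Ssq}{8\,\Delta\eta^2}\,\hat\sigma_{gg}
\int\prod_{i=1,2}\left[\frac{dt_i}{t_i}\frac{3\alpha_s(t_i)}{\pi}\,T(t_i)\,N(x_i^{\min},t_i)\right]\kappa(r)\,,
\label{cip}\\
\kappa(r)=r^{2Y}+\frac{4r\,(1-r^Y)^2}{1-r}\,.
\end{gather}
The first term of $\kappa$ reproduces the luminosity of Ref.~\cite{kmr}, multiplied by the color-singlet cross section $8\hat\sigma_{gg}$. (The normalization is $8/\pi$ times the one printed in Ref.~\cite{gst}.) The second term comes from $t_<<u<t_>$, and by Eq.~(\ref{exact}) it completes the loop. We shall need
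\begin{equation}
\kappa(r)\le1\qquad\text{for}\quad Y\le\tfrac12\,,
\label{kappa}
\end{equation}
which covers $\Delta\eta\le5$ for $\bar\alpha=0.2$. With $r=e^{-\ell}$, this inequality is equivalent to $4\tanh(Y\ell/2)\le e^\ell-1$. It holds because the left side is at most $2Y\ell\le\ell$.

It remains to calculate the subprocess cross sections. In the rest frame of the pair, conservation removes the time components of both tensors in Eq.~(\ref{exchange}). If $\tilde T$ denotes the traceless spatial part,
\begin{equation}
\mathcal M=D\left[\tilde T^{ij}\tilde T'^{ij}+\frac{n-1}{3(n+2)}\,\Theta\Theta'\right].
\end{equation}
The two terms are the exchanges of tensor and scalar modes. For the $Z$ bosons we take the minimally coupled (Proca) tensor, whose trace is $-m_Z^2Z_\mu Z^\mu$. Let $w=m_Z^2/M^2$ and $\beta=\sqrt{1-4w}$. In units of $M^4$, the norm $|\tilde T'|^2$ is $1$ for each of the helicity states $(\pm\mp)$, $2w$ for each of the four states with one longitudinal boson, $8w^2/3$ for each of $(\pm\pm)$, and $(1+4w)^2/6$ for $(00)$. The trace has modulus $2m_Z^2|\epsilon_3\cdot\epsilon_4|$, where $\epsilon_{3,4}$ are the $Z$ polarization vectors. The sums over polarizations are
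\begin{equation}
\sum|\tilde T'|^2=\frac{M^4}{6}H_2\,,\quad H_2=13+56w+48w^2\,;\qquad
\sum|\Theta'|^2=M^4H_0\,,\quad H_0=1-4w+12w^2\,.
\end{equation}
The two exchanges do not interfere after the angular integration, and the average of $|\tilde T^{ij}\tilde T'^{ij}|^2$ is $|\tilde T|^2|\tilde T'|^2/5$. Including the flux and the factor for identical bosons,
\begin{equation}
\hat\sigma=\frac{\beta M^2|D|^2}{32\pi}\left[\frac{H_2}{30}\,|\tilde T|^2+\frac{(n-1)^2}{9(n+2)^2}\,H_0\,|\Theta|^2\right].
\label{sigmahat}
\end{equation}

At tree level the gluon tensor $\tilde T^{ij}$ is the traceless part of $-(E^iE^j+B^iB^j)$. The electric and magnetic terms cancel for $J_z=0$. They add for $J_z=\pm2$, giving $|\tilde T|^2=M^4$. Therefore
\begin{equation}
\hat\sigma_{gg}=\frac{\hat\sigma_2}{16}=\frac{M^6|D|^2}{15360\,\pi}\,\beta H_2\,,\qquad
\beta H_2=30\beta-20\beta^3+3\beta^5<14.8\,,
\label{tree}
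\end{equation}
the maximum being at $\beta^2=2-\sqrt2$. This agrees with the angular integral of the cross section used in Refs.~\cite{gao,gst}, in whose notation $|D|^2=16\pi^2\mathcal F^2(\pi^2+4\mathcal T^2)$.

For $J_z=0$, rotational invariance requires $\tilde T^{ij}=X(\hat z^i\hat z^j-\delta^{ij}/3)$. Reflection in a plane containing the beam leaves this tensor and $\Theta$ unchanged and reverses both helicities, so $\mathcal M_{++}=\mathcal M_{--}$. The form factors $X$ and $\Theta$ first appear at one loop \cite{acd}. We rederive them, for $n_f$ massless flavors, in the present normalization. The trace anomaly \cite{anomaly} is $T^\mu_\mu=-(b_0\alpha_s/8\pi)\,G^a_{\mu\nu}G^{a\mu\nu}$, with $b_0=11-2n_f/3$. The two-gluon matrix element of $G^2=2(\bm B^2-\bm E^2)$ has modulus $2M^2$, and so
\begin{equation}
|\Theta|=\frac{b_0\alpha_s}{4\pi}M^2\,.
\label{theta}
\end{equation}

For $X$ we use the supersymmetric decomposition of loop amplitudes \cite{bdk}. In an $\mathcal N=1$ gauge theory, a state of two gluons of equal helicity is annihilated by the supercharges of one chirality. Its $J=2$ partial wave therefore has superspin 2. The multiplet of $T_{\mu\nu}$ \cite{fz} contains only superspins $3/2$ and $0$, so $X=0$ in such a theory. It follows that a Weyl fermion loop is minus a complex scalar loop in the same representation, and that the gluon loop equals the loop of one complex adjoint scalar. In QCD, then, $X=(3-n_f)X_s$, where $X_s$ is the result for a complex scalar of Abelian charge $g_s$.

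To find $X_s$, contract $T^{ij}$ with $e^ie^j$, where $e$ is a complex spatial null vector. This gives $X_se_z^2$. Let $l_{1,2}$ be the gluon momenta, and use $e$ as the reference vector of both polarizations. Then $e\cdot\epsilon_i=\epsilon_1\cdot\epsilon_2=0$ and $|(\epsilon_1\cdot l_2)(\epsilon_2\cdot l_1)|=M^2/2$. All graphs with contact vertices vanish, and the two triangles give, up to a phase,
\begin{equation}
X_se_z^2=16g_s^2\int\frac{d^4l}{(2\pi)^4}\,
\frac{[e\cdot(l+l_1)]^2\,(\epsilon_1\cdot l)(\epsilon_2\cdot l)}{l^2\,(l+l_1)^2\,(l-l_2)^2}\,.
\end{equation}
Introduce Feynman parameters $v_{1,2}$ and shift $l\to l-v_1l_1+v_2l_2$. The tensor integrals drop out because all products of $e$, $\epsilon_1$ and $\epsilon_2$ vanish. The remaining numerator has modulus $(1-v_1-v_2)^2v_1v_2M^4|e_z|^2/8$, and the loop integration supplies $1/(16\pi^2v_1v_2M^2)$. Since $\int dv_1dv_2\,(1-v_1-v_2)^2=1/12$, we get $|X_s|=g_s^2M^2/(96\pi^2)$, that is,
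\begin{equation}
|X|=\frac{|3-n_f|\,\alpha_s}{24\pi}M^2\,,\qquad|\tilde T|^2=\frac23|X|^2\,.
\label{X}
\end{equation}
Inserting Eqs.~(\ref{theta}) and (\ref{X}) in Eq.~(\ref{sigmahat}) we arrive at
\begin{equation}
K\equiv\frac{\hat\sigma_0}{\hat\sigma_{gg}}=\frac{\alpha_s^2}{\pi^2}
\left[\frac{(3-n_f)^2}{54}+\frac{10}{3}\,b_0^2\left(\frac{n-1}{n+2}\right)^2\frac{H_0}{H_2}\right].
\label{K}
\end{equation}

\section{Results}\label{sec:res}

We first specify the scope of the results. They hold within the Durham model and share its uncertainties from the hard scale, from higher orders and from $\Ssq$. They refer to the square of the KK amplitude in gluon fusion. Interference with the SM is not included, nor is production by photon fusion \cite{gupta} or by weak boson fusion. All numbers follow by elementary arithmetic from the formulas and the cited inputs.

For central exclusive production, Eqs.~(\ref{master}) and (\ref{lexcl}) give
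\begin{equation}
\frac{d\sigma^{\rm CEP}}{dy\,d\ln M^2}=\mathcal L^{\rm excl}\,\hat\sigma_{gg}\,(K+8R)\,,
\label{cep}
\end{equation}
where $A_0$ is taken at its forward value and both terms are assigned the same survival probability. The prediction of Ref.~\cite{gst} corresponds to replacing $K+8R$ by one. Only $K$ survives at leading power in $p_\perp/Q$, and it does not depend on $D$ or on the gluon densities. Well above the top threshold, with $n_f=6$ and $w\to0$,
\begin{equation}
K=\frac{\alpha_s^2}{\pi^2}\left[\frac16+\frac{490}{39}\left(\frac{n-1}{n+2}\right)^2\right].
\end{equation}
Table~\ref{tabK} shows that $K$ lies between about $0.1\%$ and $0.5\%$ and comes mostly from the scalar modes. At leading power the exclusive pairs are thus mainly longitudinal, whereas only $1/13$ of the pairs from tree-level gluon fusion are. If only the tensor modes are kept, $K=1.7\times10^{-4}$ for $\alpha_s=0.1$.

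\begin{table}[t]
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
$n$&2&3&4&5&6\\
\hline
$10^3K$&0.96&2.2&3.4&4.3&5.1\\
\hline
Share of the scalar modes&0.82&0.92&0.95&0.96&0.97\\
\hline\hline
\end{tabular}
\caption{The leading-power exclusive cross section divided by $\mathcal L^{\rm excl}\hat\sigma_{gg}$, for $\alpha_s=0.1$ and $M\gg2m_t$.}
\label{tabK}
\end{table}

For the isotropic densities of Ref.~\cite{gst} and $Q_0=1$ GeV, Eq.~(\ref{Rbound}) gives $8R\le0.092\,({\rm GeV}^2/Q_w^2)^2$. As an illustration, this is below $0.4\%$ if $Q_w^2=5~{\rm GeV}^2$. We have not evaluated $Q_w^2$ or $\mathcal L^{\rm excl}$, which require a numerical integration. Since $K$ is small, the power correction $8R$ may compete with it, and for anisotropic densities it must be taken from Eq.~(\ref{harm}).

We now compare central inclusive production with ordinary gluon fusion,
\[
\frac{d\sigma^{gg}}{dy\,d\ln M^2}=x_1g(x_1,\mu^2)\,x_2g(x_2,\mu^2)\,\hat\sigma_{gg}\,.
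\]
Take $k_i\le\mu$ and $M\le\mu e^{\Delta\eta}$. The second condition holds for $\mu=M/2$ whenever $\Delta\eta\ge\ln2$, and it implies $x_i^{\min}\ge x_i/z_{k_i}$. The DGLAP equation, written with the same resolution $z_k$ that defines $T$, reads \cite{kimber}
\begin{equation}
\frac{\partial\,[T\,xg]}{\partial\ln k^2}=T\,\frac{\alpha_s}{2\pi}\int_{x/z_k}^1dx'\,
\Big[zP_{gg}(z)\,g(x',k^2)+zP_{gq}(z)\,\Sigma(x',k^2)\Big]_{z=x/x'}\,.
\label{dglap}
\end{equation}
Here $zP_{gg}=6h(z)$, with $h=(1-z+z^2)^2/(1-z)$. The minimum of $h$ is at $1-z=(1+\sqrt{13})/6$ and equals $0.879>7/8$. Moreover, $zP_{gq}\ge4/3>6\cdot\frac78\cdot\frac{16}{81}$. The right side of Eq.~(\ref{dglap}) is therefore at least $\frac78(3\alpha_s/\pi)\,T\,N(x^{\min},k^2)$ for any nonnegative parton densities. Integrating up to $\mu^2$, where $T=1$, we find
\[
\int^{\mu^2}\frac{dt}{t}\,\frac{3\alpha_s}{\pi}\,T\,N(x^{\min},t)\le\frac87\,xg(x,\mu^2)\,.
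\]
Together with Eqs.~(\ref{cip}) and (\ref{kappa}), this gives at each $M$ and $y$
\begin{equation}
\frac{d\sigma^{\rm CIP}}{d\sigma^{gg}}\le\frac{8\pi^2}{49}\,\frac{\Ssq}{\Delta\eta^2}\,.
\label{fraction}
\end{equation}
The strong coupling, the parton densities and the KK spectrum have all dropped out. The bound is exact for densities that obey Eq.~(\ref{dglap}). For densities evolved without the cutoff it has relative corrections of order $\alpha_s$ that contain no logarithm of $\mu$, and are beyond the accuracy of the model.

The cross section for $gg\to\gamma\gamma$ follows from Eq.~(\ref{tree}) with $\beta H_2\to12$. Hence $d\sigma^{\rm CIP}(ZZ)\le2\Ssq\Delta\eta^{-2}\,d\sigma^{gg}(\gamma\gamma)$. For the values $\Ssq=0.1$ and $\Delta\eta=2$ of Ref.~\cite{gst}, KK exchange produces at least 20 ordinary diphoton events for each diffractive $Z$ pair, at the same mass and rapidity. This holds for any $D(M^2)$, including the case $n=2$ and resonant spectra.

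For $|D|\le4\pi/\Lambda_T^4$ we can bound the total cross section directly, without using Eq.~(\ref{dglap}). We fix $\mu=2$ TeV, which is the standard scale $M/2$ for $M=4$ TeV. Then $M\le\mu e^{\Delta\eta}$ for all $M\le14$ TeV and $\Delta\eta\ge2$. By Eq.~(\ref{tree}), $\hat\sigma_{gg}\le\sigma_*\,x_1^3x_2^3$ with $\sigma_*=14.8\,\pi s^3/(960\Lambda_T^8)$. Since $dy\,d\ln M^2=dx_1dx_2/(x_1x_2)$ and $\kappa\le1$, the bound on the integral of Eq.~(\ref{cip}) factorizes:
\begin{equation}
\sigma^{\rm CIP}\le\frac{\pi^2\Ssq}{8\,\Delta\eta^2}\,\sigma_*\,J^2\,,\qquad
J=2\int d\xi\;T\,z_k^3\,m\,.
\label{total}
\end{equation}
Here $d\xi=(\alpha_s/2\pi)\,d\ln k^2$ and $m=m_g+\frac{16}{81}m_\Sigma$, with $m_g=\int dx\,x^3g$ and $m_\Sigma=\int dx\,x^3\Sigma$. We have used $\int dx\,x^2N(x/z_k,k^2)=z_k^3m/3$. Only one moment of the parton densities is needed.

As in Ref.~\cite{gst} we take the MSTW2008 leading-order set \cite{mstw}, and we start the integral at its input scale $k=1$ GeV, where $\xi=0$. The moments of the input distributions are sums of Euler Beta functions. They are $0.0551$ for $u_v$, $0.0151$ for $d_v$, $0.0042$ for the sea and $0.0369$ for the gluon. Thus $m_\Sigma<0.075$ and $m_g<0.037$ at $\xi=0$. The moments evolve according to
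\begin{equation}
\frac{d}{d\xi}\begin{pmatrix}m_\Sigma\\ m_g\end{pmatrix}=
\begin{pmatrix}-157/45&\;11n_f/60\\ 22/45&\;-63/10-n_f/3\end{pmatrix}
\begin{pmatrix}m_\Sigma\\ m_g\end{pmatrix},\qquad3\le n_f\le5\,.
\end{equation}
The off-diagonal entries are positive, so the solution can only increase if we put $n_f=5$ in the first row and $n_f=3$ in the second. The eigenvalues are then $-3.375$ and $-7.414$, and
\begin{equation}
m\le0.0262\,e^{-3.37\,\xi}+0.0257\,e^{-7.41\,\xi}\,.
\label{mbound}
\end{equation}
The one-loop coupling of this set has $\alpha_s(1~{\rm GeV}^2)=0.6818$, $m_c=1.4$ GeV and $m_b=4.75$ GeV. For $k>m_b$ it gives $\xi=0.2083+\frac6{23}\ln[1+0.3419\ln(k/m_b)]$.

We also need lower bounds on $\gamma$. From $h=1-z+2z^2+z^4+z^5+\cdots$ and $\int_0^{z_k}P_{qg}\,dz\ge z_k^3/3$ we have
\[
\frac{\gamma}{z_k^3}\ge6\left[\frac1{z_k^2}-\frac1{2z_k}+\frac23+\frac{z_k^2}5+\frac{z_k^3}6\right]+1>10\,,
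\]
because the bracket decreases on $(0,1]$. Next, with $\Delta=1-z_k\le\min(1/2,k/\mu)$,
\[
\int_0^{z_k}h\,dz\ge\ln\frac1\Delta-\frac{11}{12}+2\Delta-\frac32\Delta^2\,,\qquad
\int_0^{z_k}P_{qg}\,dz\ge\frac13-\frac\Delta2\,.
\]
Hence $\gamma\ge6\ln(\mu/k)-23/6$ for $n_f=5$, and $\gamma\ge6\ln(\mu/k)-11/2$ for any $n_f$.

\begin{table}[t]
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$k$ (GeV)&$\xi\ge$&$m\le$&$\gamma/z_k^3\ge$&$z_k^3m/\gamma\le$\\
\hline
100--2000&0.394&0.0084&10&$8.4\times10^{-4}$\\
20--100&0.312&0.0118&14.1&$8.4\times10^{-4}$\\
5--20&0.212&0.0182&23.7&$7.7\times10^{-4}$\\
1--5&0&0.0519&30.4&$17.1\times10^{-4}$\\
\hline\hline
\end{tabular}
\caption{Bounds on the integrand of $J$ for $\mu=2$ TeV.}
\label{tabJ}
\end{table}

Since $dT=\gamma\,T\,d\xi$, the region $k<\mu$ contributes $\int dT\,z_k^3m/\gamma$ to $J/2$, with $0\le T\le1$. The integrand is bounded in Table~\ref{tabJ}. The last row has weight at most
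\[
T(k=5~{\rm GeV})\le\exp(-14.1\times0.081-23.7\times0.099)<0.031\,,
\]
so this integral is less than $8.7\times10^{-4}$. The region $k>\mu$, where we set $T=1$, has $m<0.0055$ and $\alpha_s<0.092$. It adds at most $m(\alpha_s/\pi)(\ln2-5/8)<2\times10^{-5}$. Therefore $J<1.8\times10^{-3}$. Using $\sigma_*=2.54$ pb for $\sqrt s=14$ TeV and $\Lambda_T=9.3$ TeV, we conclude that for $2\le\Delta\eta\le5$ and $\sqrt s\le14$ TeV
\begin{equation}
\sigma^{\rm CIP}<2.55\times10^{-3}~{\rm fb}\;\Ssq
\left(\frac2{\Delta\eta}\right)^2\left(\frac{\sqrt s}{14~{\rm TeV}}\right)^6\left(\frac{9.3~{\rm TeV}}{\Lambda_T}\right)^8 .
\label{final}
\end{equation}
Cuts on $y$ or $M$ can only lower the cross section.

The same argument applies to collisions with nuclei. For each lead beam the bound is multiplied by $208\,r_A$, where $r_A$ is the maximum over $k$ of the ratio between the moment $m$ per nucleon in lead and in the proton. The survival probability in nuclear collisions, which was an open input in Ref.~\cite{gst}, is not needed: it is enough that $\Ssq\le1$.

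\begin{table}[t]
\begin{tabular}{||c|c|c||}
\hline\hline
&Integrated luminosity&CIP events\\
\hline
$pp$ ($\sqrt s=14$ TeV)&$100~{\rm fb}^{-1}$&$<0.26\,\Ssq$\\
&$3~{\rm ab}^{-1}$&$<7.7\,\Ssq$\\
\hline
$pPb$ ($\sqrt s=8.8$ TeV)&$100~{\rm pb}^{-1}$&$<3.3\times10^{-3}\,r_A\Ssq$\\
\hline
$PbPb$ ($\sqrt s=5.5$ TeV)&$0.5~{\rm nb}^{-1}$&$<2.1\times10^{-7}\,r_A^2\Ssq$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the expected number of central inclusive $Z$ pairs, before branching ratios and acceptance, for $\Lambda_T=9.3$ TeV and $\Delta\eta=2$.}
\label{tabN}
\end{table}

The corresponding event rates are given in Table~\ref{tabN}. We use the yearly luminosities of Ref.~\cite{gst}, with its upgraded $pPb$ scenario, and add the full High-Luminosity LHC sample. For $\Ssq=0.1$ the latter contains fewer than $0.8$ events. Even for $\Ssq=1$ it contains at most about one event with a $Z\to e^+e^-$ or $Z\to\mu^+\mu^-$ decay, since $13\%$ of the pairs have such a decay. Any stronger limit on $\Lambda_T$ reduces these numbers as $\Lambda_T^{-8}$. The contrast with the 19 events per year of Ref.~\cite{gst} reflects the much higher scale now required by the data. The role of Eq.~(\ref{final}) is to show that neither the color-singlet enhancement, nor the complete loop integral, nor a larger survival probability can make up for it.

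\section{Summary}\label{sec:sum}

We have studied diffractive $Z$ boson pair production in the LED scenario with the spin of the exchanged modes taken into account. The $|J_z|=2$ gluon loop of the Durham model is given exactly by Eq.~(\ref{exact}) for isotropic densities, and it receives nothing from screening gluons harder than the momentum transfers. Such gluons contribute only through the second and higher azimuthal harmonics of the densities, and a commonly used scale prescription generates a spurious term linear in $p_\perp$. These statements apply to any central system.

At leading power the exclusive cross section is given by Eqs.~(\ref{K}) and (\ref{cep}). It is of relative order $\alpha_s^2$, is dominated by scalar KK modes coupled to the trace anomaly, and is smaller than the spin-averaged prediction by a factor of about $200$ to $1000$. The central inclusive cross section obeys the spectrum-independent bound (\ref{fraction}) and the absolute bound (\ref{final}). Within the model, and for nonresonant exchange at the scales allowed by the data, this channel does not yield an observable sample in $pp$, $pPb$ or $PbPb$ collisions at the LHC. A precise value of the power correction to the exclusive rate requires the azimuthal dependence of the off-forward gluon density, which we have not determined.

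\end{document}
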